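\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cory}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{obs}[prop]{Remark}

\newcommand{\el}{\boldsymbol{\ell}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\wh}{\widehat}
\newcommand{\LL}{\widehat{\mathcal L}}
\newcommand{\RR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[$\e$-neighborhoods of orbits of Dulac maps]{A short proof of the expansion of the length of $\e$-neighborhoods of orbits of Dulac maps}
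\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c proved that the continuous time length of the $\e$-neighborhood of an orbit of a parabolic Dulac germ has a complete expansion in powers and iterated logarithms, and that this expansion continues the partial expansion of the usual length. We give a short proof, which includes the construction of the Fatou coordinate. After one differentiation, and in a suitable variable, all the series involved have coefficients which are rational functions of the logarithm. Double logarithms and divergent coefficients then come from a single substitution and a single integration.

The method also proves their two companion theorems, and expresses the residual formal invariant by three coefficients of the length.
\end{abstract}
\maketitle

\section{Introduction}

\emph{How much of a germ $f$ is recorded in the way one of its orbits accumulates at a fixed point?} One measure of this accumulation is the length $A_f(x_0,\e)$ of the $\e$-neighborhood of the orbit of $x_0$. Its growth detects the multiplicity of the fixed point \cite{ezz,mrz}. For parabolic analytic germs, finitely many terms of its expansion determine the formal class \cite{resman}. The expansion then breaks down \cite{nonlin}, because the time at which the $\e$-intervals begin to overlap is an integer.

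Marde\v si\'c, Resman, Rolin and \v Zupanovi\'c \cite{MRRZ} let this time be real, and so defined the \emph{continuous time length} $A^c_f(x_0,\e)$. They worked with parabolic \emph{Dulac germs}, which occur as first return maps of hyperbolic polycycles \cite{ilya}. Their central result, Theorem~B below, is that $A_f^c$ has a complete transfinite expansion, and that it differs from $A_f$ by an oscillating term of known size. Theorem~A describes the formal counterpart of $A^c_f$, and Theorem~C recovers the formal class of $f$ from $A_f$. Later work refines these results for analytic germs \cite{MRR,KMRR}, and constructs Fatou coordinates of Dulac germs on complex petals \cite{MR}.

Put $g=\id-f$, and let $\Psi$ be a Fatou coordinate of $f$. The task is to expand $\Psi\circ g^{-1}$. In \cite{MRRZ} the two factors are expanded separately. The expansion of $\Psi$, imported from \cite{Fatou}, has divergent coefficients. That of $g^{-1}$ has double logarithms, which are followed through a Neumann series, once formally and once for germs. The two expansions are then composed and regrouped. Finally, the sums of the resulting coefficients are shown to be independent of the regrouping. We avoid this work by means of three observations.
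\smallskip

\textbf{1. Rational coefficients.} Let $g_0$ be the leading block of $g$. Both $\Psi'$ and $g^{-1}\circ g_0$ have ordinary expansions in powers of $x$, with coefficients rational in $\log x$. Each is found by a contraction. The remaining substitution $g_0^{-1}$ sends each block to exactly one block.
\smallskip

\textbf{2. One integration.} The derivative of $\Psi\circ g^{-1}$ therefore has convergent coefficients, and each coefficient of $\Psi\circ g^{-1}$ solves a linear differential equation of first order. A divergent series solves at most one such equation with convergent coefficients. So all the admissible sums of the series solve it too.
\smallskip

\textbf{3. Interpolation.} The difference $A_f^c-A_f$ is exactly the error of a linear interpolation on an interval of length one.
\smallskip

The three theorems, and the notions needed to state them, are due to \cite{MRRZ,Fatou}. We use no result of these two papers, but we keep several of their ideas. Factoring out the leading block and inverting it by the implicit function theorem comes from \cite[Section~5]{MRRZ}. Playing differentiation against divergence, and viewing the formal invariant as a residue, come from the Appendix of \cite{MRRZ}; for the residue see also \cite{peran}. Correcting an approximate Fatou coordinate by a sum along the orbit is classical. It was adapted to Dulac germs in \cite{Fatou}, where rational functions of the logarithm also appear. For analytic germs, the quadratic periodic factor in Theorem~B\,$(iii)$ is found in \cite[Theorem~A]{MRR}. The explicit formula in Theorem~C appears to be new.
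\medskip

\paragraph{\textbf{Organization of the paper}} Section~\ref{sec:main} states the results. Section~\ref{sec:sect} defines sectional expansions and proves the second observation. Section~\ref{sec:fatou} constructs the Fatou coordinate, and Section~\ref{sec:inv} treats composition with an inverse. Theorems~A, B and~C are deduced in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}. The proof of Theorem~B does not use the other two.

\section{Continuous time length and main results}\label{sec:main}

\subsection{Transseries}
Put $\el=-1/\log x$ and $\el_2=\el\circ\el$. Consider series
\begin{equation}\label{eq:blocks}
\wh U=\sum_\beta x^\beta\,\wh F_\beta(\el)
\end{equation}
with finitely many real exponents $\beta$ below any bound. The summands are the \emph{blocks} of $\wh U$. We write $\nu(\wh U)$ for the least exponent, and $[\wh U]_N$ for the sum of the blocks with $\beta\le N$.

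The series with constant $\wh F_\beta$ form $\LL_0^\infty$. Those with $\wh F_\beta\in\LL_j^\infty$ form $\LL_{j+1}^\infty$, and $\wh{\mathfrak L}=\bigcup_j\LL_j^\infty$. Those whose $\wh F_\beta$ are formal Laurent series form $\LL^\infty$. Dropping the superscript $\infty$ means that $\nu>0$. The sign $\sim$ means that two series have the same leading term, or that the ratio of two germs tends to $1$.

We use the standard calculus of transseries \cite{dries}. Composition is associative and obeys the chain rule, positive infinitesimal series have unique compositional inverses, and
\[
\wh u(x+\wh v)=\sum_{k\ge0}\frac{\wh u^{(k)}\,\wh v^{\,k}}{k!}\qquad\text{if $\wh u\in\wh{\mathfrak L}$ and $\wh v/x$ is infinitesimal.}
\]

\subsection{The two lengths}
A \emph{Dulac germ} is a real germ at $0^+$ with an asymptotic expansion $\sum_i x^{\alpha_i}P_i(\log x)$, where the $P_i$ are polynomials and $0<\alpha_i\nearrow\infty$, and with a bounded holomorphic extension to a standard quadratic domain \cite{ilya}. We need only that this domain contains a small sector $\{|\arg x|<\pi/4,\ |x|<d\}$. Throughout, $f$ is a \emph{parabolic} Dulac germ attracting to $0$:
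\begin{equation}\label{eq:g}
g:=\id-f\sim ax^\alpha\el^m,\qquad a>0,\quad\alpha>1,\quad m\in\Z .
\end{equation}
(For Dulac germs $m\le0$, but we never use this.)

A \emph{Fatou coordinate} is a strictly monotone analytic germ $\Psi$ with $\Psi\circ f=\Psi+1$. As in \cite{MRRZ}, we use the one which has a sectional expansion. Its existence and its uniqueness up to a constant are proved in Proposition~\ref{prop:fatou} and Corollary~\ref{cor:fatou}.

Let $x_j=f^{\circ j}(x_0)$ be an orbit tending to $0$, and let $A_f(x_0,\e)$ be the length of its $\e$-neighborhood. The flow $X(s)=\Psi^{-1}(\Psi(x_0)+s)$ interpolates the orbit. The \emph{continuous critical time} $\tau=\tau_\e$ is defined by $X(\tau)-X(\tau+1)=2\e$, that is, by $X(\tau)=g^{-1}(2\e)$. The \emph{continuous time length} is
\begin{equation}\label{eq:Ac}
\begin{aligned}
A_f^c(x_0,\e)&=X(\tau)+2\e(\tau+1)\\
&=g^{-1}(2\e)+2\e\big(\Psi(g^{-1}(2\e))-\Psi(x_0)+1\big).
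\end{aligned}
\end{equation}
Replacing $x_0$ by $x_1$ lowers both lengths by $2\e$ when $\e$ is small. We may thus assume that $x_0$ is close to $0$.

Let $\wh f\in\LL$ be parabolic, meaning that $\wh g=\id-\wh f\sim ax^\alpha\el^m$ with $\alpha>1$, or with $\alpha=1$ and $m\ge1$. We take $a>0$, so that $\wh g^{-1}$ is defined. If $\wh\Psi\in\wh{\mathfrak L}$ solves $\wh\Psi\circ\wh f=\wh\Psi+1$, the \emph{formal length} is
\begin{equation}\label{eq:Ahat}
\wh A^c_{\wh f}(\e)=\wh g^{-1}(2\e)+2\e\,\wh\Psi\big(\wh g^{-1}(2\e)\big).
\end{equation}

\subsection{Main results}
Integral sections $\s$ and $\s$-expansions are defined in Section~\ref{sec:sect}. Below, $\el$ and $\el_2$ are evaluated at $\e$, and $\{\tau\}$ is the fractional part of $\tau$.

\begin{thmA}
For every parabolic $\wh f\in\LL$, the series $\wh\Psi$ exists and is unique up to a constant, and $\wh A^c_{\wh f}\in\LL_2$.
\end{thmA}

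\begin{thmB}
Let $f$ be a parabolic Dulac germ as in \eqref{eq:g}, with expansion $\wh f$, and let $x_0$ be attracted to $0$.

$(i)$ The formal length $\wh A^c_{\wh f}$ belongs to $\LL_2$.

$(ii)$ For every integral section $\s$, the germ $\e\mapsto A_f^c(x_0,\e)$ has a unique $\s$-expansion in $\wh{\mathfrak L}$. It equals $\wh A^c_{\wh f}(\e)+K\e$ for some $K\in\R$. A change of $\s$ changes only $K$.

$(iii)$ We have $A_f^c(x_0,\e)-A_f(x_0,\e)=\e^{2-1/\alpha}\,\el^{m/\alpha}\,k(\e)$, where
\[
k(\e)=\big(k_0+o(1)\big)\{\tau_\e\}\big(1-\{\tau_\e\}\big),\qquad k_0=2\alpha\,(a\alpha^m/2)^{1/\alpha}.
\]
Thus $k$ is bounded, vanishes along one sequence tending to $0$, and tends to $k_0/4>0$ along another. In particular it is high-amplitude oscillatory in the sense of \cite{MRRZ}, and has no power-log asymptotic behavior.
\end{thmB}

Suppose now that $a=1$. By \cite[Theorem~A]{normal}, there are $\rho\in\R$ and a series $\wh\phi\sim cx$, $c>0$, in the monomials $x^\beta\el^p$, $p\in\Z$, with well-ordered support, such that
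\begin{equation}\label{eq:nf}
\wh f=\wh\phi^{-1}\circ f_0\circ\wh\phi,\qquad f_0=x-x^\alpha\el^m+\rho\,x^{2\alpha-1}\el^{2m+1}.
\end{equation}
We use this result only to define the formal invariants $(\alpha,m,\rho)$.

\begin{thmC}
Let $f$ be as in Theorem~B, with $a=1$, and let $\s$ be an integral section. Then $A_f(x_0,\e/2)$ has an $\s$-expansion up to $O(\e^{1+\delta})$, for some $\delta>0$. Its leading monomial is $\e^{1/\alpha}\el^{-m/\alpha}$. If $B_{r,s}$ denotes the coefficient of $\e\,\el^r\el_2^s$, then
\begin{equation}\label{eq:rho}
\rho=B_{0,-1}+m\Big(\frac12+B_{-1,0}+B_{-1,-1}\Big).
\end{equation}
If $m=0$, no monomial other than $\e\,\el_2^{-1}$ contains a double logarithm.
\end{thmC}

In \cite{MRRZ}, $\rho$ is obtained by solving triangular systems, whose size depends on $f$, in the coefficients $B_{r,s}$ with $(r,s)$ lexicographically below $(0,0)$. Formula \eqref{eq:rho} uses three of these coefficients.

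\section{Sectional asymptotic expansions}\label{sec:sect}

The blocks of $\wh\Psi$ may diverge. For $g=x^2\el^{-1}$, the first one is $x^{-1}\sum_{n\ge1}(n-1)!\,\el^n$. A block must be given a sum before the next one can be detected, and this is the role of a section. We recall the definitions of \cite{Fatou,MRRZ}, in the blockwise form used in \cite{MRRZ}.

\begin{defi}[Sections]
A \emph{section} $\s$ assigns to each series $\wh F$ of its domain a germ $\s(\wh F)$ with $\s$-expansion $\wh F$, constants being assigned to themselves. Here, by induction on the depth, a germ $U$ has the \emph{$\s$-expansion} \eqref{eq:blocks} if
\[
U(x)-\sum_{\beta\le N}x^\beta\,\s(\wh F_\beta)(\el)=O(x^N)\qquad\text{for every }N.
\]
\end{defi}

If $U$ and $V$ have $\s$-expansions $\wh U\ne\wh V$, then
\begin{equation}\label{eq:compare}
U-V\sim\text{the leading term of }\wh U-\wh V.
\end{equation}
Indeed, by induction on the depth, each $\s(\wh F_\beta)(\el)$ is bounded by a power of $\el$. The first block in which the expansions differ then dominates the others, and the induction hypothesis applies to it. In particular, $\s$-expansions are unique.

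We write $t$ for the variable of the coefficients $\wh F_\beta$. A series in $\LL_1^\infty$ is \emph{convergent} if, for every $N$, the absolute values of its terms with $t$-exponent greater than $N$ have a sum which is $O(t^N)$. A section is \emph{coherent} if it assigns to every convergent series its sum.\footnote{The bound on the tails is used in the Appendix of \cite{MRRZ}, and we make it part of the definition. Nothing is lost: a section can assign its sum to the majorant series of a tail only if this bound holds.} The sum is denoted by the same letter without the hat.

\begin{lem}\label{lem:conv}
The convergent series form a field, which is stable under substitution of infinitesimal elements in convergent power series. Summation respects these operations. If $\wh F$ and $\wh F'$ are convergent, the sum of $\wh F'$ is $F'$.
\end{lem}

\begin{proof}
Sums and products are covered by absolute convergence. Let $\phi$ be a convergent power series, and let $\wh r=\wh r_0+\wh r_1$ be infinitesimal, with $\wh r_0$ the block of exponent $0$. The majorants of $\wh r_0$ and $\wh r_1$ are $o(1)$ and $O(t^\delta)$, for some $\delta>0$. Each term of $\sum_k\phi^{(k)}(\wh r_0)\,\wh r_1^{\,k}/k!$ is convergent, and those with $k>N/\delta$ have a total majorant $O(t^N)$. So $\phi(\wh r)$ is convergent. Several variables are treated alike, and the geometric series gives inverses.

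Finally, each block of $\wh F$ can be differentiated termwise. The series of these derivatives is $\wh F'$. Its majorant is locally bounded, so it can be integrated block by block.
\end{proof}

Since $x\,\el'=\el^2$, we have
\begin{equation}\label{eq:D}
x\frac{d}{dx}\big(x^\gamma F(\el)\big)=x^\gamma(\mathcal D_\gamma F)(\el),\qquad\text{where }\ \mathcal D_\gamma F=t^2F'+\gamma F.
\end{equation}

\begin{defi}[Integral sections]\label{def:int}
A Laurent series $\wh\theta$ is \emph{integrally summable} in two cases. Either it converges, and $\theta$ is its sum. Or it diverges and $\mathcal D_\gamma\wh\theta=\wh R$ converges for some $\gamma\neq0$, and $\theta$ is given by
\[
x^\gamma\theta(\el)=\int_d^x y^{\gamma-1}R(\el(y))\,dy,
\]
with $d=0$ if $\gamma>0$, and with any small $d>0$ if $\gamma<0$.

The class $\LL_1^I$ consists of the series which can be written as
\begin{equation}\label{eq:dec}
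\wh F=\wh C_1\,\wh\theta(\wh\sigma)+\wh C_0,\qquad \wh\sigma=\el\big(e^{-\lambda/t}\,\wh h\big)=\frac{t}{\lambda-t\log\wh h}.
\end{equation}
Here $\wh\theta$ is integrally summable, $\lambda>0$, the series $\wh C_0,\wh C_1,\wh h$ and their derivatives are convergent, and $\wh h\sim ct^b$ with $c>0$. The germ $F=C_1\theta(\sigma)+C_0$ is an \emph{integral sum} of $\wh F$. An \emph{integral section} is a coherent section which assigns to each $\wh F\in\LL_1^I$ one of its integral sums.
\end{defi}

Note that $\wh\sigma$ is convergent by Lemma~\ref{lem:conv}. The last requirement of the definition can be met. Indeed, integration by parts shows that $\theta$ is asymptotic to $\wh\theta$. Truncating $\wh\theta$ at degree $n$ therefore changes $F$ and $\wh F$ by $O(t^{n-C})$, with $C$ fixed, and makes $\wh F$ convergent. So $\wh F$ is the expansion of $F$.

Neither \eqref{eq:dec} nor the integral sum is unique. The following lemma makes this irrelevant.

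\begin{lem}\label{lem:ode}
Let $\s$ be an integral section and $\wh F\in\LL_1^I$. If $\mathcal D_\beta\wh F=\wh Q$ is convergent, then $\mathcal D_\beta\,\s(\wh F)=Q$.
\end{lem}

\begin{proof}
If $\wh F$ converges, so does $\wh F'$, and Lemma~\ref{lem:conv} applies. Otherwise, take a decomposition \eqref{eq:dec} which gives $F=\s(\wh F)$. Then $\wh C_1\ne0$ and $\wh\theta$ diverges, so $\mathcal D_\gamma\theta=R$. We have $\sigma'=\mu\sigma^2$, where $\mu=\lambda/t^2+h'/h$. The chain rule gives $F'=pF+q$, with
\[
p=C_1'/C_1-\gamma\mu,\qquad q=C_1\mu R(\sigma)+C_0'-pC_0 .
\]
The same computation gives $\wh F'=\wh p\wh F+\wh q$, where $\wh p$ and $\wh q$ are convergent, with sums $p$ and $q$. Hence
\[
(t^2\wh p+\beta)\,\wh F=\wh Q-t^2\wh q .
\]
Since the convergent series form a field and $\wh F$ diverges, $t^2\wh p=-\beta$ and $t^2\wh q=\wh Q$. Thus $t^2F'=-\beta F+Q$.
\end{proof}

\section{The Fatou coordinate}\label{sec:fatou}

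Let $\wh\RR\subset\LL^\infty$ consist of the series \eqref{eq:blocks} whose coefficients $\wh F_\beta$ are \emph{rational functions}. It is a differential field, complete for the valuation $\nu$. Its blocks are themselves functions, so no section is needed for it.

Let $\RR$ be the set of real germs $u$ for which there are $\wh u\in\wh\RR$ and $c>0$ with the following property. The germ $u$ is holomorphic on the union of the discs $D_x=\{\zeta:|\zeta-x|<cx\}$, for small $x>0$, and $u-[\wh u]_N=O(x^N)$ on $D_x$ for every $N$.

The set $\RR$ is stable under sums and products, under division by germs with nonzero expansion, and, by Cauchy's estimates, under differentiation. It is also stable under $u\mapsto u(x+v)$, for $v\in\RR$ with $\nu(\wh v)>1$. Indeed, the Taylor remainder of order $k$ is then $O(x^{k\delta-C})$, with $\delta>0$ and $C$ fixed. In each case the expansions undergo the same operation.

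A Dulac germ $u$ belongs to $\RR$. Indeed, $u-[\wh u]_N$ is bounded on the disc $|\zeta-x|<x/2$, and is $O(x^N)$ on its real diameter. By the two-constants theorem \cite[Section~4.3]{ransford}, it is $O(x^{\vartheta N})$ on $|\zeta-x|<x/4$, with an absolute $\vartheta>0$. This suffices, as $N$ is arbitrary.

By \eqref{eq:D}, primitives are taken block by block. If $x\wh\Theta'=\sum x^\gamma R_\gamma(\el)\in\LL^\infty$, then
\begin{equation}\label{eq:prim}
\wh\Theta=\sum_\gamma x^\gamma\,\wh\theta_\gamma(\el),\qquad \mathcal D_\gamma\wh\theta_\gamma=R_\gamma .
\end{equation}
For $\gamma\ne0$, $\wh\theta_\gamma$ is a Laurent series. The coefficient $\wh\theta_0=\int t^{-2}R_0\,dt$ is a Laurent series plus a multiple of $\log t$. If the $R_\gamma$ are rational, then $\wh\theta_\gamma$ is integrally summable for $\gamma\neq0$, and $\wh\theta_0$ is convergent.

\begin{prop}\label{prop:fatou}
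Let $g=\id-f\in\RR$ satisfy \eqref{eq:g}. The equation $\wh\Psi\circ\wh f=\wh\Psi+1$ has a solution in $\wh{\mathfrak L}$, unique up to a constant, and $\wh\Psi'\in\wh\RR$. There is a Fatou coordinate $\Psi$ such that $\Psi'\in\RR$ has the expansion $\wh\Psi'$.
\end{prop}

\begin{proof}
\emph{Step 1. The formal solution.} Put $\wh\omega=\wh\Psi'$. By Taylor's formula,
\[
\wh\Psi\circ\wh f-\wh\Psi=-\wh g\,T\wh\omega,\qquad T=\sum_{k\ge0}\frac{(-\wh g)^k}{(k+1)!}\frac{d^k}{dx^k}.
\]
Since $\wh g/x$ is infinitesimal, $T$ preserves leading terms, so it is injective. Moreover, $I-T$ raises $\nu$ by at least $\alpha-1$. The unique solution is therefore
\begin{equation}\label{eq:omega}
\wh\omega=-\sum_{j\ge0}(I-T)^j\frac1{\wh g}=-\frac1{\wh g}+\frac{\wh g'}{2\wh g}+\cdots\in\wh\RR,
\end{equation}
where the omitted terms have $\nu>-1$.

\emph{Step 2. Invariant discs.} On $D_x$ we have $g'(\zeta)=\frac{g(x)}x\big(\alpha(\zeta/x)^{\alpha-1}+o(1)\big)$. As $\alpha>1$, we can fix $c<1/2$ so that $|1-g'(\zeta)|\le1-g(x)/x$ on $D_x$, for all small $x$. This says that $|f'|\le f(x)/x$ on $D_x$. Hence $f(D_x)\subset D_{f(x)}$.

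\emph{Step 3. Summation along the orbit.} For $N\ge1$, let $\Psi_N$ be a real primitive of $[\wh\omega]_N$. By Taylor's formula, the error $e_N=\Psi_N\circ f-\Psi_N-1$ has the expansion $\wh g\,T(\wh\omega-[\wh\omega]_N)$ on $D_x$. So it is $O(x^{N+\alpha})$ there. The orbit $(x_j)$ of a small $x>0$ satisfies $x_j^{\alpha+1}\le g(x_j)=x_j-x_{j+1}$, and therefore $\sum_jx_j^{N+\alpha}\le x^N$. By Step~2, the series
\[
\Psi=\Psi_N+\sum_{j\ge0}e_N\circ f^{\circ j}
\]
converges uniformly on $D_x$, and $\Psi-\Psi_N=O(x^N)$. Clearly $\Psi\circ f=\Psi+1$.

Two values of $N$ give solutions whose difference is $f$-invariant and has a limit at $0$, hence is constant. So $\Psi'$ does not depend on $N$. Cauchy's estimates give $\Psi'-[\wh\omega]_N=O(x^{N-1})$ on the discs of half the radius, for every $N$. Thus $\Psi'\in\RR$. Finally, $\Psi'\sim-1/g$, so $\Psi$ is strictly monotone.
\end{proof}

\section{Composition with the inverse of a Dulac germ}\label{sec:inv}

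\begin{prop}\label{prop:main}
Let $G\in\RR$, with $G\sim bx^\alpha\el^m$ and $b,\alpha>0$. Let $H$ be a real germ with $H'\in\RR$, and let $\wh H$ be a formal primitive of the expansion of $H'$. Then $\wh U=\wh H\circ\wh G^{-1}$ belongs to $\LL_2^\infty$, and $\nu(\wh U)=\nu(\wh H)/\alpha$. For every integral section $\s$, there is $K\in\R$ such that $U=H\circ G^{-1}$ has the $\s$-expansion $\wh U+K$.
\end{prop}

\begin{proof}
Let $G_0=bx^\alpha\el^mP(\el)$ be the leading block of $\wh G$, so that $P(0)=1$. We write $G^{-1}=\varphi\circ G_0^{-1}$, with $\varphi=G^{-1}\circ G_0$.
\smallskip

\emph{Step 1. The inverse of $G_0$ is one convergent block.} Put $t=\el(\e)$ and $\kappa=(b\alpha^m)^{-1/\alpha}$. We look for $z=G_0^{-1}(\e)$ in the form
\begin{equation}\label{eq:z}
z=\e^{1/\alpha}h(t),\qquad h=\kappa\,t^{-m/\alpha}e^{w}.
\end{equation}
Then $\sigma:=\el(z)=\alpha t/E$, where $E=1+m\,t\log t-\alpha t(w+\log\kappa)$. The equation $G_0(z)=\e$ becomes
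\[
e^{\alpha w}E^{-m}P(\alpha t/E)=1 .
\]
Regard $t$ and $t\log t$ as independent variables. At the origin the left side equals $1$, and its $w$-derivative equals $\alpha$. The implicit function theorem gives $w=W(t,t\log t)$, with $W$ analytic and $W(0,0)=0$. So $\sigma$, all real powers $h^\gamma$, and their derivatives are sums of convergent series. The same equation shows that $\e^{1/\alpha}\wh h(t)$ is the formal inverse of $G_0$.
\smallskip

\emph{Step 2. The factor $\varphi$ has rational coefficients.} Choose $\delta>0$ with $\nu(\wh G-G_0)\ge\alpha+\delta$. The equation $\wh G(x+\wh v)=G_0$ reads
\[
\wh v=-\frac1{\wh G'}\Big(\wh G-G_0+\sum_{k\ge2}\frac{\wh G^{(k)}\,\wh v^{\,k}}{k!}\Big).
\]
We have $\nu(\wh G^{(k)}/\wh G')\ge1-k$. So the right side maps $\{\wh v\in\wh\RR:\nu(\wh v)\ge1+\delta\}$ to itself, and raises the valuation of differences by at least $\delta$. Its fixed point gives $\wh\varphi=x+\wh v\in\wh\RR$ with $\wh G\circ\wh\varphi=G_0$.

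Put $\varphi_N=[\wh\varphi]_N$, for $N\geq1$. The germ $G\circ\varphi_N-G\circ\varphi=G\circ\varphi_N-G_0$ lies in $\RR$, and its expansion has $\nu>N+\alpha-1$. Moreover $\varphi\sim x$, because $G$ is increasing and $G(\lambda x)/G_0(x)\to\lambda^\alpha$ for every $\lambda>0$. Since $G'\ge x^\alpha$ near $0$, the mean value theorem gives $\varphi-\varphi_N=O(x^{N-1})$. For $J\in\RR$ it then gives $J\circ\varphi-J\circ\varphi_N=O(x^{N-C})$, with $C$ independent of $N$. Consequently,
\begin{equation}\label{eq:Jphi}
J\circ\varphi\ \text{ has the expansion }\ \wh J\circ\wh\varphi\in\wh\RR\ \text{ on the real axis.}
\end{equation}

\emph{Step 3. The blocks of $\wh U$.} The series $\wh\Theta=\wh H\circ\wh\varphi$ has derivative $(\wh H'\circ\wh\varphi)\,\wh\varphi'\in\wh\RR$. So it has the form \eqref{eq:prim}, with rational $R_\gamma$. Substituting \eqref{eq:z}, we get
\begin{equation}\label{eq:U}
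\wh U=\sum_\gamma\e^{\gamma/\alpha}\wh F_\gamma(t),\qquad\wh F_\gamma=\wh h^{\gamma}\,\wh\theta_\gamma(\wh\sigma).
\end{equation}
Thus $\wh U\in\LL_2^\infty$ and $\nu(\wh U)=\nu(\wh\Theta)/\alpha=\nu(\wh H)/\alpha$. For $\gamma\ne0$, the formula for $\wh F_\gamma$ is a decomposition \eqref{eq:dec}, with $\lambda=1/\alpha$ and $\wh C_0=0$. The coefficient $\wh F_0$ is convergent, as is its derivative, since $\log\sigma=\log(\alpha t)-\log E$. So every $\wh F_\gamma$ lies in $\LL_1^I$.
\smallskip

\emph{Step 4. Integration.} Put $J=GH'/G'\in\RR$, so that $\e\,U'(\e)=(J\circ\varphi)(z)$. Write $\wh J\circ\wh\varphi=\sum x^\gamma S_\gamma(\el)$. The $S_\gamma$ are rational, so the series $\wh Q_\gamma=\wh h^\gamma S_\gamma(\wh\sigma)$ are convergent. By \eqref{eq:Jphi},
\[
\e\,U'(\e)=\sum_{\gamma\le\alpha N}\e^{\gamma/\alpha}Q_\gamma(t)+O(\e^N)\qquad\text{for every }N.
\]
Formally, $\e\,\wh U'=\sum\e^{\gamma/\alpha}\wh Q_\gamma(t)$, that is, $\mathcal D_{\gamma/\alpha}\wh F_\gamma=\wh Q_\gamma$. By Lemma~\ref{lem:ode}, the germs $V_\gamma(\e)=\e^{\gamma/\alpha}\,\s(\wh F_\gamma)(t)$ satisfy $\e V_\gamma'=\e^{\gamma/\alpha}Q_\gamma(t)$. Integrating, we obtain for every $N>0$
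\[
U=K+\sum_{\gamma\le\alpha N}V_\gamma+O(\e^N).
\]
The constant $K$ does not depend on $N$, because $V_\gamma\to0$ for $\gamma>0$. Finally, $\s(\wh F_0+K)=\s(\wh F_0)+K$ by coherence.
\end{proof}

\begin{obs}
The proof shows how $K$ depends on the section. When $\s$ changes, each $V_\gamma$ changes by a constant. This constant is zero unless $\gamma<0$ and $\wh F_\gamma$ diverges. The change in $K$ is minus the sum of these finitely many constants.
\end{obs}

\begin{cory}\label{cor:fatou}
For every integral section $\s$, the Fatou coordinate $\Psi$ of Proposition~\ref{prop:fatou} has the $\s$-expansion $\wh\Psi+K$, for some $K\in\R$. Up to a constant, it is the only Fatou coordinate with an $\s$-expansion.
\end{cory}

\begin{proof}
Apply Proposition~\ref{prop:main} with $G=\id$ and $H=\Psi$. If another Fatou coordinate has an $\s$-expansion, its difference with $\Psi$ has a limit in $[-\infty,\infty]$, by \eqref{eq:compare}. This difference is $f$-invariant, hence constant.
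\end{proof}

\section{Proof of Theorem~A}\label{sec:A}

Put $\wh G=\wh g/2$ and $\wh H=2(x/\wh g+\wh\Psi)$. Then \eqref{eq:Ahat} reads
\begin{equation}\label{eq:AH}
\wh A^c_{\wh f}(\e)=\e\,\wh H\big(\wh G^{-1}(\e)\big).
\end{equation}
We run the formal parts of the preceding proofs in $\LL^\infty$ instead of $\wh\RR$.

Step~1 of Proposition~\ref{prop:fatou} gives the uniqueness of $\wh\Psi$. When $\alpha>1$, it also gives its existence, with $\wh\Psi'\in\LL^\infty$. When $\alpha=1$, the series \eqref{eq:omega} is still summable, for the following reason. Let $\Sigma\subset\R\times\Z$ consist of $(0,1)$ and the exponents of the monomials of $\wh g/x$. It is a well-ordered set of lexicographically positive elements. The operator $(I-T)^j$ shifts exponents by sums of at least $j$ elements of $\Sigma$. By Neumann's lemma \cite{neumann}, such sums form a well-ordered set, and each value is obtained in finitely many ways. Only finitely many powers of $x$ occur below any bound, since this holds for $\wh g$. So $\wh\Psi'\in\LL^\infty$ in this case too.

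The formal parts of Steps~1--3 of Proposition~\ref{prop:main} now apply, with $P$ and $W$ formal power series. They show that $\wh H\circ\wh G^{-1}$ has the form \eqref{eq:U}, so it lies in $\LL_2^\infty$. Since $\nu(\wh H)\ge1-\alpha$, we get $\nu(\wh A^c_{\wh f})\ge1/\alpha>0$. \qed

\section{Proof of Theorem~B}\label{sec:B}

$(i)$ and $(ii)$. Put $G=g/2$ and $H=2\big(x/g+\Psi-\Psi(x_0)+1\big)$. By \eqref{eq:Ac},
\[
A_f^c(x_0,\e)=\e\,H\big(G^{-1}(\e)\big).
\]
By Proposition~\ref{prop:fatou}, $H'\in\RR$, and the series $\wh H$ in \eqref{eq:AH} is a formal primitive of its expansion. Also $\nu(\wh H)\ge1-\alpha$. Proposition~\ref{prop:main} shows that $\wh A^c_{\wh f}\in\LL_2$, and that $A^c_f$ has the $\s$-expansion $\wh A^c_{\wh f}+K\e$. The expansion is unique by \eqref{eq:compare}.
\medskip

$(iii)$. Put $Y(s)=X(s)+2\e(s+1)$ and $n=\lceil\tau\rceil$. The gap $x_j-x_{j+1}=g(x_j)$ exceeds $2\e$ exactly when $j<\tau$. Hence
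\[
A_f(x_0,\e)=2\e+\sum_{j\ge0}\min\{g(x_j),2\e\}=Y(n).
\]
On the other hand, $A_f^c(x_0,\e)=Y(\tau)=Y(\tau+1)$, by the definition of $\tau$. The error formula for linear interpolation on $[\tau,\tau+1]$ gives
\[
A_f^c(x_0,\e)-A_f(x_0,\e)=\tfrac12X''(s)\,(n-\tau)(\tau+1-n)=\tfrac12X''(s)\,\{\tau\}(1-\{\tau\})
\]
for some $s\in[\tau,\tau+1]$.

We have $X'=\xi(X)$, where $\xi=1/\Psi'\in\RR$ and $\xi\sim-g$. So $X''=(\xi\xi')(X)$, with $\xi\xi'\sim\alpha g^2/x$. The point $X(s)$ lies between $f(u)$ and $u$, where $u=g^{-1}(2\e)$. Therefore $\frac12X''(s)\sim2\alpha\e^2/u$. By \eqref{eq:z} and $\varphi\sim x$,
\[
u\sim(a\alpha^m/2)^{-1/\alpha}\,\e^{1/\alpha}\el^{-m/\alpha}.
\]
This proves the formula for $k$. Since $\tau_\e$ is continuous and tends to $\infty$, it passes through all large integers and half-integers. This gives the two sequences. \qed

\section{Proof of Theorem~C}\label{sec:C}

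Apply Proposition~\ref{prop:main} with $G=g$ and $H=x/g+\Psi-\Psi(x_0)+1$, and keep the notation of its proof. By Theorem~B\,$(iii)$, the germ $A_f(x_0,\e/2)$ has the $\s$-expansion $\e(\wh U+K)$ up to $O(\e^{1+\delta})$. By \eqref{eq:omega}, $\wh H\sim\frac{\alpha}{\alpha-1}\,x/\wh g$. With \eqref{eq:z}, this gives the leading monomial. If $m=0$, then $\wh h$ and $\wh\sigma$ are free of $\log t$, and the last assertion follows from \eqref{eq:prim} and \eqref{eq:U}. It remains to prove \eqref{eq:rho}.
\smallskip

\emph{Step 1. The residue.} Suppose that a series is the sum of $r\el_2^{-1}=r\log(-\log x)$ and of a series in the monomials $x^\beta\el^p$, $p\in\Z$. Call $r$ its \emph{residue}. The residue is unchanged by composition on the right with a series $\wh\phi\sim cx$ in these monomials, because
\[
\el_2^{-1}\circ\wh\phi=\el_2^{-1}+\log\big(1-\el\log(\wh\phi/x)\big).
\]
For the normal form $f_0$, formula \eqref{eq:omega} shows that the coefficient of $\el/x$ in $\wh\Psi_0'$ is $m/2-\rho$. A primitive of $\el/x$ is $-\el_2^{-1}$, so $\res\wh\Psi_0=\rho-m/2$. By \eqref{eq:nf} and the injectivity of $T$, the series $\wh\Psi$ and $\wh\Psi_0\circ\wh\phi$ differ by a constant. Hence
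\[
\res\wh\Theta=\res\wh H=\res\wh\Psi=\rho-m/2 .
\]
In other words, with $L=-\log z$, the coefficient $\wh F_0$ is $(\rho-m/2)\log L$ plus a Laurent series in $1/L$.
\smallskip

\emph{Step 2. Reading the residue.} Put $\Lambda=-\log\e$, so that
\[
\Lambda=\alpha L+m\log L-\log P(1/L).
\]
Define $M$ by $\Lambda=M+m\log M$, and put $v=\alpha L-M$. Then
\[
v+m\log(1+v/M)=m\log\alpha+\log P\big(\alpha/(M+v)\big).
\]
By the implicit function theorem, $v$ is a power series in $1/M$. So the coefficient of $M^0\log M$ in $\wh F_0$ is $\rho-m/2$.

We compute this coefficient again, from
\[
\wh F_0+K=\sum_{p\in\Z,\ q\ge0}B_{-p,-q}\,\Lambda^p(\log\Lambda)^q .
\]
With $y=m(\log M)/M$, we have
\[
\Lambda^p(\log\Lambda)^q=M^p(1+y)^p\big(\log M+\log(1+y)\big)^q .
\]
The part of this series of degree $0$ in $M$ comes from the terms in $y^p$. It vanishes for $p<0$, and it is divisible by $(\log M)^p$ for $p\ge0$. So only $p=0$ and $p=1$ contribute. For $p=0$ this part is $(\log M)^q$. For $p=1$ it is $m(\log M)^{q+1}+mq(\log M)^q$. Collecting the coefficients of $\log M$, we find
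\[
\rho-m/2=B_{0,-1}+mB_{-1,0}+mB_{-1,-1},
\]
which is \eqref{eq:rho}. \qed

\end{document}
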